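\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cO}{\mathcal O}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\D}{\mathcal D}
\newcommand{\Dfin}{\mathcal D_{\mathrm{fin}}}
\newcommand{\Ext}{\operatorname{Ext}}
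\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Thick}{\operatorname{Thick}}
\newcommand{\Stable}{\operatorname{Stable}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\cell}{\mathrm{cell}}

\title{Scalar ghosts and the sharp ghost lemma along the motivic deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Ma and Xu disproved the generating hypothesis for $BP_*BP$-comodules, for their algebraic $K(h)$-localizations, and for cellular $\C$-motivic spectra. We prove that in each of these categories multiplication by $p$ is itself a nonzero ghost on suitable finite objects, and we find the optimal quantitative form of this failure. For every prime $p$ and all $r,n\geq1$, there is a map of additive order $p^{r(n+1)}$ from an object with $n+1$ cells to a finite object whose homotopy groups are annihilated by $p^r$. No larger order is possible, and the ghost lemma is sharp at every length.

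We also show that a map of finite complexes of comodules becomes a nonzero ghost after tensoring with a suitable comodule, provided that it vanishes modulo an ideal $I_h$ and is nonzero on underlying complexes. Finally, we construct nonzero ghosts from two-cell complexes to the uncompleted motivic sphere.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Ghosts and exponents}

A map of spectra is a \emph{ghost} if it is zero on homotopy groups. Freyd~\cite{Freyd} conjectured that all ghosts between finite spectra are null, and this generating hypothesis is still unresolved. One of its most elementary predictions concerns exponents: if $Y$ is finite, an integer that annihilates $\pi_*Y$ should annihilate the identity of $Y$.

The unconditional substitute is the ghost lemma~\cite[Theorem~3.5]{Christensen}. Say that an object \emph{has $c$ cells} if it can be assembled from $c$ shifts of the unit by cofiber sequences. If $X$ has $n+1$ cells, then every composite of $n+1$ ghosts out of $X$ vanishes. Applied to multiplication by $p^r$, this gives
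\begin{equation}\label{eq:bound}
 p^r\cdot\pi_*Y=0\quad\Longrightarrow\quad p^{r(n+1)}\cdot[X,Y]=0.
\end{equation}
For finite $Y$, the generating hypothesis would lower the exponent $r(n+1)$ to $r$. We show that in its algebraic and motivic analogs the exponent cannot be lowered at all.

\medskip
\noindent\textbf{The theorem of Ma and Xu.}
Let $\Dfin(BP_*BP)$ be the thick subcategory generated by the even internal shifts of $BP_*$ in the derived category of $BP_*BP$-comodules. For $h\geq1$, let $L_{K(h)}\Stable(BP_*BP)$ be the algebraic $K(h)$-local category of Barthel and Heard~\cite{BH}. In each category, $\pi_{*,*}Y$ denotes the bigraded group of maps from shifts of the unit to $Y$, and ghosts are defined accordingly. For a comodule $Y$, this group is $\Ext^{*,*}_{BP_*BP}(BP_*,Y)$.

Barthel and Heard~\cite[Remark~5.15]{BH} asked whether the generating hypothesis holds in these categories. Ma and Xu~\cite[Theorem~1.2]{MX} proved that it does not. For all $r,n\geq1$, they found a ghost endomorphism whose first $n$ powers have order $p^r$. Their ghost is $1-\Theta_{1+p^r}$, where $\Theta_u$ is induced by multiplication by $u$ on the formal group. It acts on the mod $p^r$ cohomology of a complex projective space, and the global example used in their proof has at least $2np^r$ cells~\cite[Theorem~4.11]{MX}. Ma, Shi, Xu, and Zhang~\cite{MSXZ} later used natural operations in a similar way to disprove the equivariant generating hypothesis for every nontrivial finite group.

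Our first theorem replaces these ghosts by scalars and attains the bound~\eqref{eq:bound}.

\begin{theorem}[Scalar ghosts]\label{thm:scalar}
For every prime $p$ and all $r,n\geq1$, there is a comodule $V\in\Dfin(BP_*BP)$ with $n+1$ cells for which the following statements hold.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2em]
\item There are a comodule $Y$ with $4(n+1)$ cells and a map $j:V\to Y$ such that
\[
 p^r\cdot\pi_{*,*}Y=0,\qquad j\text{ has exact additive order }p^{r(n+1)}.
\]
\item For every $h\geq1$, there are a compact object $Y\in L_{K(h)}\Stable(BP_*BP)$ and a map $j:L_{K(h)}V\to Y$ with the same two properties.
\end{enumerate}
In both cases $f=p^r\cdot\id_Y$ is a ghost, and $f^nj$ is a composite of $n$ ghosts, of exact additive order $p^r$, out of an object with $n+1$ cells.
\end{theorem}

The theorem is optimal in two senses. By~\eqref{eq:bound}, the order of $j$ cannot be larger. By the ghost lemma, no object with fewer than $n+1$ cells is the source of a nonzero composite of $n$ ghosts. For $r=1$, we obtain finite objects whose homotopy groups are $\F_p$-vector spaces and whose identity maps have arbitrarily large order. Part~(1) also holds for $E_*E$-comodules, for each nonrational Landweber exact theory $E$ considered in~\cite{MX}; see Proposition~\ref{prop:base-change}.

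The same sources give much smaller endomorphisms of the kind constructed by Ma and Xu.

\begin{theorem}[Small ghost endomorphisms]\label{thm:endo}
Let $r,n\geq1$.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2em]
\item At every prime $p$, there are a comodule $M$ with $2(nr+1)$ cells and a ghost $f:M\to M$ such that $p^r\cdot\id_M=0$ and $p^{r-1}\cdot f^n\ne0$.
\item At $p=2$, there are a comodule $V$ with $n+1$ cells and a ghost self-map $f:\Sigma^2V\to V[1]$ such that $f^n\ne0$.
\end{enumerate}
\end{theorem}

\noindent\textbf{Which maps become ghosts?}
Multiplication by $p$ is one instance of a general phenomenon. Write $I_h=(p,v_1,\ldots,v_{h-1})$.

\begin{theorem}[Ghosts from invariant ideals]\label{thm:ideals}
Let $\varphi:A\to B$ be a map in $\Dfin(BP_*BP)$. Suppose that $\varphi\otimes^{\mathbb L}BP_*/I_h=0$ for some $h\geq1$, and that $\varphi$ is nonzero in the derived category of $BP_*$-modules. For every $n\geq1$, there is a comodule $Y\in\Dfin(BP_*BP)$ such that $\varphi\otimes^{\mathbb L}Y$ is a nonzero composite of $n$ ghosts.
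\end{theorem}

\begin{corollary}\label{cor:thick}
Every nonzero thick subcategory of $\Dfin(BP_*BP)$ that is closed under even internal shifts contains nonzero composites of $n$ ghosts for every $n\geq1$.
\end{corollary}

\subsection{Motivic counterexamples}

Let $\one$ be the uncompleted sphere in $\SH(\C)_{\cell}$, and put $S^{a,b}=\Sigma^{a,b}\one$. Ma and Xu~\cite[Theorem~1.3]{MX} disproved the generating hypothesis in this category as well. In their smallest examples over $\one$, the source and the target each have four cells. Their long composites are carried by modules over the cofiber $C\tau$.

\begin{theorem}[Optimal motivic ghosts]\label{thm:motivic}
For every prime $p$ and all $r,n\geq1$, the following hold in $\SH(\C)_{\cell}$. Cells are counted over the uncompleted sphere.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2em]
\item \textup{(Scalar ghosts.)} There are a spectrum $\bX$ with $n+1$ cells, a spectrum $\bY$ with $8(n+1)$ cells satisfying $p^r\cdot\pi_{*,*}\bY=0$, and a map $\bX\to\bY$ of exact additive order $p^{r(n+1)}$.
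\item \textup{(Ghosts with target a sphere.)} There is a ghost of exact additive order $p^r$ from a spectrum with two cells to a sphere $S^{a,b}$.
\end{enumerate}
\end{theorem}

A source with one cell supports no nonzero ghost, so the examples in~(2) are as small as possible. They refute the motivic analog of the generating hypothesis with target the sphere, the special case studied classically by Devinatz~\cite{Devinatz}. The simplest one is
\begin{equation}\label{eq:P2}
 \Sigma^\infty\mathbb P^2\longrightarrow\Sigma^\infty(\mathbb P^2/\mathbb P^1)=S^{4,2}\xrightarrow{\ [-1]\ }S^{5,3}.
\end{equation}

\smallskip
\noindent\textbf{The constructions.}
The operation $\Theta_u$ and the use of its naturality are due to Ma and Xu. We use it integrally, where it is Novikov's Adams operation~\cite{Novikov} up to a twist by the degree. It acts on $\Ext^{*,2k}$ by $u^k$; compare Burklund's torsion bound~\cite[Corollary~2.6]{Burklund}. Two further ingredients give Theorem~\ref{thm:scalar}. First, $v_1$-periodicity provides a complex with only $n+1$ cells on whose mod $p$ $K$-theory $\Theta_u$ is a single Jordan block. Second, we force $\Theta_u$ to act by an element of a quadratic extension of $\Z_{(p)}$ that stays at a definite $p$-adic distance from all the numbers $u^k$. Theorem~\ref{thm:ideals} uses a truncated Rees construction. Theorem~\ref{thm:motivic}(2) uses the divisibility of the roots of unity in $\C$.

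\smallskip
\noindent\textbf{Limitations.}
We do not settle Freyd's conjecture: all our motivic ghosts have null Betti realization. The ghosts in Theorem~\ref{thm:motivic}(2) vanish after $p$-completion, and we do not know whether $BP_*$ or the $p$-complete motivic sphere is the target of a nonzero ghost with finite source.

\smallskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:theta} sets up integral formal multiplication, and Section~\ref{sec:cyclic} constructs the sources with $n+1$ cells. Theorems~\ref{thm:scalar} and~\ref{thm:endo} are proved in Section~\ref{sec:scalar}, and Theorem~\ref{thm:motivic} in Section~\ref{sec:motivic}. Section~\ref{sec:ideals} contains the proofs of Theorem~\ref{thm:ideals} and Corollary~\ref{cor:thick}.

\section{Integral formal multiplication}\label{sec:theta}

\subsection{Conventions}

Fix a prime $p$. Comodules are even graded, $\Sigma^t$ is the internal shift, and $[s]$ is the shift of complexes. Let $E$ be an even, $p$-local Landweber exact theory with a $p$-typical orientation and formal group law $F$. We abbreviate
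\[
 \Ext^{s,t}(L)=\Hom_{\D(E_*E)}(\Sigma^tE_*,L[s]).
\]
The functor $E_*\otimes_{BP_*}(-)$ is exact on $BP_*BP$-comodules~\cite{Landweber}.

Write $\widehat\one$ for the $p$-complete motivic sphere over $\C$, and $C\tau$ for the cofiber of $\tau:\Sigma^{0,-1}\widehat\one\to\widehat\one$. We use the following facts, which are also recalled in~\cite[Sections~1.1, 2, 3, and~5.1]{MX}.
\begin{enumerate}[label=\textup{(M\arabic*)},leftmargin=3em]
\item The bounded derived category of $p$-completed $BP_*BP$-comodules embeds fully faithfully in $C\tau$-modules, with $\Sigma^{2k}BP_*$ corresponding to $\Sigma^{2k,k}C\tau$. On the heart, the inverse is $\MGL$-homology followed by change of rings~\cite[Theorem~1.1 and Proposition~4.11]{GWX}. The module corresponding to a comodule $L$ has $\pi_{a,b}\cong\Ext^{2b-a,2b}(L)$.
\item Finite spectra built from $\one/p^N$ are $p$-complete, and $C\tau/p^N$ has four cells over $\one$~\cite[Section~3]{MX}.
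\item For a $p$-complete finite cellular spectrum $W$, Betti realization identifies $\operatorname{colim}_b\pi_{a,b}W$, formed along $\tau$, with $\pi_a\Real W$~\cite{DI,GIKR}.
\end{enumerate}

\subsection{The operation \texorpdfstring{$\Theta_u$}{Theta}}

Ma and Xu work modulo $p^r$ so that $[u]_F$ is a strict automorphism. Allowing nonstrict automorphisms removes this restriction.

\begin{lemma}\label{lem:theta}
Each $u\in\Z_{(p)}^\times$ determines a tensor automorphism $\Theta_u$ of the identity functor on $E_*E$-comodules. It is compatible with base change from $BP$, satisfies $\Theta_u\Theta_{u'}=\Theta_{uu'}$, and acts on $\Sigma^{2k}E_*$ by $u^k$. For every complex $L$, it acts on $\Ext^{s,2k}(L)$ by $u^k$.
\end{lemma}
\begin{proof}
The ungraded Hopf algebroid $(E_*,E_*E[t_0^{\pm1}])$ classifies all isomorphisms between pullbacks of $F$. Its comodules are the even graded $E_*E$-comodules, with the generator of $\Sigma^{2k}E_*$ having coaction $t_0^{-k}$. The automorphism $[u]_F$ is classified by a ring map $\theta_u:E_*E[t_0^{\pm1}]\to E_*$. In the inverse-coordinate convention of~\cite{MX}, we have $\theta_u(t_0)=u^{-1}$. Define $\Theta_u$ to be the coaction followed by $\theta_u\otimes1$.

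The source and target of $[u]_F$ agree, so $\theta_u$ is left inverse to both units. Moreover, $[u]_F$ commutes with all isomorphisms, so $(\theta_u\otimes1)\Delta=(1\otimes\theta_u)\Delta$. By the computation in~\cite[Lemma~4.2]{MX}, these identities make $\Theta_u$ a natural comodule map. It respects tensor products because $\theta_u$ is multiplicative, and the composition law follows from $[u]_F[u']_F=[uu']_F$.

Acting termwise, $\Theta_u$ is natural on the derived category. For $x:\Sigma^{2k}E_*\to L[s]$, we get $\Theta_ux=x\Theta_u=u^kx$.
\end{proof}

When $u\equiv1\pmod{p^r}$, the reduction of $\Theta_u$ modulo $p^r$ is the operation of~\cite{MX}.

Let $K$ be $p$-local complex $K$-theory, with Bott class $\beta$. For a $BP_*BP$-comodule $L$, write $K(L)$ for the degree-zero part of $K_*\otimes_{BP_*}L$.

\begin{lemma}\label{lem:adams}
Let $X$ be a finite spectrum with even cells. Under the Conner--Floyd isomorphism $K(BP_*X)\cong K_0X$, the operation $\Theta_u$ corresponds to the Adams operation $\psi^{1/u}$.
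\end{lemma}
\begin{proof}
Both operators are natural in $X$, and both multiply $K_0(S^{2k})$ by $u^k$. The images of these groups span $K_0X$ rationally, and $K_0X$ is torsion-free.
\end{proof}

\section{Cyclic complexes}\label{sec:cyclic}

We construct the sources in Theorems~\ref{thm:scalar} and~\ref{thm:motivic}(1). In Sections~\ref{sec:cyclic}--\ref{sec:motivic}, let $u=3$ if $p=2$, and let $u>1$ be a primitive root modulo $p^2$ if $p$ is odd. Put
\[
 T=\Theta_u-1,\qquad a_k=u^k-1.
\]
On $K_0X$ we also write $T$ for $\psi^{1/u}-1$.

\begin{definition}\label{def:cyclic}
A finite spectrum $X$ with even cells is \emph{cyclic} if $K_0X$ is generated by one element over $\Z_{(p)}[T]$.
\end{definition}

If the cells of a cyclic spectrum have dimensions $2k_0,\ldots,2k_n$, then
\begin{equation}\label{eq:chi}
 K_0X\cong\Z_{(p)}[T]/(\chi),\qquad \chi(T)=\prod_{i=0}^n(T-a_{k_i}).
\end{equation}

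We need the height-one telescope theorem of Mahowald~\cite{Mahowald} and Miller~\cite{Miller}, in the form given by Bousfield~\cite[Section~4]{Bousfield}. Let $v$ be a self-map of $S/p^N$ of positive degree that induces an isomorphism on $K$-theory. Then the unit of $KO$ extends to a fiber sequence
\begin{equation}\label{eq:telescope}
 v^{-1}S/p^N\longrightarrow KO\wedge S/p^N\xrightarrow{\ \psi^u-1\ }KO\wedge S/p^N.
\end{equation}
The next lemma lifts the attaching maps to motivic spectra.

\begin{lemma}\label{lem:lift}
Let $\bX$ be built from finitely many cells of the form $S^{2i,i}$. For all $k$ and all $N\geq1$, Betti realization is a bijection
\[
 \pi_{2k,k}(\bX/p^N)\longrightarrow\pi_{2k}(\Real\bX/p^N).
\]
\end{lemma}
\begin{proof}
Put $W=\bX/p^N$. The spectrum $W/\tau$ is built from the spectra $\Sigma^{2i,i}C\tau/p^N$. By (M1), its homotopy vanishes in bidegrees $(a,b)$ with $a>2b$. In the exact sequence
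\[
 \pi_{2k+1,b}(W/\tau)\longrightarrow\pi_{2k,b+1}W\xrightarrow{\ \tau\ }\pi_{2k,b}W\longrightarrow\pi_{2k,b}(W/\tau),
\]
the outer groups are therefore zero for $b<k$. Now apply (M3).
\end{proof}

\begin{proposition}\label{prop:cyclic}
Let $d$ be a positive multiple of $4(p-1)$. For every $n\geq0$, there is a motivic spectrum $\bX$ with $n+1$ cells $S^{2k_i,k_i}$ whose Betti realization is cyclic. Here $0=k_0<\cdots<k_n$, and every $k_i$ is divisible by $d$.
\end{proposition}
\begin{proof}
For $n=0$, take $\bX=\one$. Suppose that $\bX$ has been constructed for some $n$. Put $X=\Real\bX$ and $L=K_0X$, and let $g$ generate $L$. Since $p$ divides each $a_{k_i}$, the ring in~\eqref{eq:chi} is local, with maximal ideal $(p,T)$.

We first find an approximate eigenvector. Choose a multiple $k'>k_n$ of $d$. Then $\chi(a_{k'})\ne0$, so $T-a_{k'}$ is rationally invertible on $L$. Hence there are $N\geq1$ and $w\in L$ with
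\begin{equation}\label{eq:w}
 (T-a_{k'})w=p^Ng.
\end{equation}
Thus the class $\beta^{k'}w\in K_{2k'}(X\wedge S/p^N)$ is fixed by $\psi^{1/u}$, and so by $\psi^u$.

Next we make this class spherical. The cells of $X$ have dimensions divisible by $8$. Since $KO_{8i-1}=0$, the $KO$-module $KO\wedge X$ is free on these cells. As $8$ divides $2k'$, complexification is an isomorphism
\[
 KO_{2k'}(X\wedge S/p^N)\cong K_{2k'}(X\wedge S/p^N),
\]
and it commutes with $\psi^u$. Choose an Adams self-map $v:\Sigma^{2D}S/p^N\to S/p^N$. After passing to a power, we may assume that $dp^N$ divides $D$ and that $v$ induces multiplication by $\beta^D$ on $K$-theory. By~\eqref{eq:telescope}, the class $\beta^{k'}w$ lifts to $\pi_{2k'}(X\wedge v^{-1}S/p^N)$. For some $k=k'+mD$ with $m\geq0$, this lift is represented by an element
\[
 y\in\pi_{2k}(X\wedge S/p^N)
\]
with Hurewicz image $\beta^kw$. Since $(p-1)p^N$ divides $D$, we have
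\begin{equation}\label{eq:close}
 a_k\equiv a_{k'}\pmod{p^{N+1}}.
\end{equation}
Lift $y$ to $\pi_{2k,k}(\bX/p^N)$ by Lemma~\ref{lem:lift}. Let $\bX'$ be the cofiber of its Bockstein $S^{2k-1,k}\to\bX$, and put $X'=\Real\bX'$ and $L'=K_0X'$.

It remains to show that $L'$ is cyclic. The Bockstein of $y$ vanishes in $X'$, so the image of $y$ in $\pi_{2k}(X'\wedge S/p^N)$ is the reduction of a class in $\pi_{2k}X'$. The Hurewicz image of that class has the form $\beta^k(w+p^Ne)$ with $e\in L'$. Being spherical, it satisfies $(T-a_k)(w+p^Ne)=0$. From~\eqref{eq:w} and~\eqref{eq:close} we obtain
\[
 (T-a_k)e=-g+\frac{a_k-a_{k'}}{p^N}\,w\in-g+pL.
\]
By Nakayama's lemma, $(T-a_k)e$ generates $L$.

Finally, $L'/L\cong\Z_{(p)}$ and $(T-a_k)L'\subset L$. If $e$ belonged to $L+pL'$, then $(T-a_k)e$ would belong to $(p,T)L$ and could not generate $L$. So $e$ generates $L'/L$. It follows that $e$ generates $L'$ over $\Z_{(p)}[T]$.
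\end{proof}

\section{Scalar ghosts}\label{sec:scalar}

Fix $r,n\geq1$. Let $\bX$ be given by Proposition~\ref{prop:cyclic} with $d=4(p-1)p^r$, and put $V=BP_*(\Real\bX)$. The comodule $V$ has a filtration with quotients $\Sigma^{2k_i}BP_*$, so it has $n+1$ cells. By Lemma~\ref{lem:adams} and the choice of $d$,
\begin{equation}\label{eq:KV}
 K(V)\cong\Z_{(p)}[T]/(\chi),\qquad a_{k_i}\equiv0\pmod{p^r}\quad(0\leq i\leq n).
\end{equation}

\subsection{The global example}

Let $\cO=\Z_{(p)}[\xi]$, where $\xi$ is a root of a monic quadratic polynomial that is irreducible modulo $p$. This is a discrete valuation ring with uniformizer $p$ and with $\Z_{(p)}$-basis $1,\xi$. Write $\nu$ for its valuation, and put $z=p^r\xi$. Then
\begin{equation}\label{eq:distance}
 \nu(z-a)=\min\{r,\nu(a)\}\qquad(a\in\Z_{(p)}).
\end{equation}

\begin{definition}\label{def:Y}
Define the comodule
\[
 Y=\operatorname{coker}\bigl(T\otimes1-1\otimes z:V\otimes_{\Z_{(p)}}\cO\longrightarrow V\otimes_{\Z_{(p)}}\cO\bigr).
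\]
Let $j:V\to Y$ send $x$ to the class of $x\otimes1$.
\end{definition}

The ring $\cO$ acts on $Y$ by comodule maps. The image of $j$ generates $Y$ over $\cO$, so $j$ and $\id_Y$ have the same additive order.

\begin{lemma}\label{lem:exponent}
Let $L$ be an $E_*E$-comodule with an action of $\cO$. If $T$ acts on $L$ as $z$, then $p^r\cdot\Ext^{*,*}(L)=0$.
\end{lemma}
\begin{proof}
On the $\cO$-module $\Ext^{s,2k}(L)$, the operation $T$ acts as $z$ by hypothesis and as $a_k$ by Lemma~\ref{lem:theta}. So $z-a_k$ annihilates this module. By~\eqref{eq:distance}, $z-a_k$ divides $p^r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scalar}\textup{(1)}]
By naturality, $T$ preserves the filtration of $V$. On the quotient $\Sigma^{2k_i}BP_*\otimes\cO$, the map in Definition~\ref{def:Y} is multiplication by $a_{k_i}-z$. By~\eqref{eq:KV} and~\eqref{eq:distance}, this element is $p^r$ times a unit. The map is therefore injective on each quotient, and $Y$ has a filtration with quotients
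\begin{equation}\label{eq:Y-filtration}
 \Sigma^{2k_i}(BP_*/p^r)\oplus\Sigma^{2k_i}(BP_*/p^r)\qquad(0\leq i\leq n).
\end{equation}
Thus $Y$ has $4(n+1)$ cells and is annihilated by $p^{r(n+1)}$.

Naturality for the surjection $V\otimes\cO\to Y$ shows that $T$ acts on $Y$ as $z$. Lemma~\ref{lem:exponent} gives $p^r\cdot\pi_{*,*}Y=0$. On the other hand, \eqref{eq:KV} gives
\[
 K(Y)\cong\cO[T]/(\chi(T),T-z)\cong\cO/(\chi(z))=\cO/p^{r(n+1)}.
\]
So $\id_Y$ and $j$ have exact additive order $p^{r(n+1)}$. Both comodules lie in the heart, so the orders are the same in the derived category.
\end{proof}

\subsection{Landweber exact and local examples}

\begin{proposition}\label{prop:base-change}
Suppose that $E_*/p\ne0$, and put $Y_E=E_*\otimes_{BP_*}Y$. Then $p^r\cdot\Ext^{*,*}(Y_E)=0$, and $E_*\otimes j$ has exact additive order $p^{r(n+1)}$.
\end{proposition}
\begin{proof}
The first assertion is Lemma~\ref{lem:exponent}. For the second, consider the nonzero subcomodule $Y'=p^{r(n+1)-1}Y$. Refining~\eqref{eq:Y-filtration}, we filter $Y$ by shifts of $BP_*/p$. Then $Y'$ has a nonzero subquotient contained in one of these shifts. A nonzero element of lowest degree in that subquotient is primitive. It generates another shift of $BP_*/p$, because this ring is a domain. By Landweber exactness, $E_*\otimes Y'$ is a nonzero subcomodule of $Y_E$. Hence $p^{r(n+1)-1}Y_E\ne0$.
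\end{proof}

For the local statement, we use the presentation
\[
 L_{K(h)}\Stable(BP_*BP)\simeq L_{K(h)}\Stable(E(h)_*E(h)).
\]
A finitely generated $E(h)_*E(h)$-comodule annihilated by a power of $I_h$ is a compact local object. Maps into it from the localization of a finite complex are computed in $\D(E(h)_*E(h))$. See~\cite[Theorem~6.4]{BH} and~\cite[Section~4.6]{MX} for these facts.

\begin{proof}[Proof of Theorem~\ref{thm:scalar}\textup{(2)}]
Take $E=E(h)$. The module $Y_E$ is finitely generated over the Noetherian ring $E_*$ and is filtered by shifts of the domain $E_*/p$. Every element of $1+I_h$ therefore acts injectively on it. By Krull's intersection theorem, $\bigcap_mI_h^mY_E=0$. Proposition~\ref{prop:base-change} now shows that, for large $m$, the comodule $Y_E/I_h^mY_E$ has exponent exactly $p^{r(n+1)}$.

This quotient is a compact local object. It is generated over $\cO$ by the image of $E_*\otimes V$, so the map from $L_{K(h)}V$ has order $p^{r(n+1)}$. The operation $T$ acts on it as $z$, so Lemma~\ref{lem:exponent} shows that $p^r$ annihilates its homotopy groups.
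\end{proof}

\subsection{Endomorphisms}

\begin{proof}[Proof of Theorem~\ref{thm:endo}]
For (1), construct $V$ with $nr+1$ cells in place of $n+1$. Put $M=V/p^r$ and $f=T^r$. Then $M$ has $2(nr+1)$ cells, and the cell filtration shows that $T$ is nilpotent on $M$. The operation $T$ acts on $\Ext^{s,2k}(M)$ by $a_k$. If $a_k$ is a unit, this group must vanish. Otherwise $p^r$ divides $a_k^r$. In either case $f$ acts by zero, so $f$ is a ghost. By~\eqref{eq:KV},
\[
 K(M)\cong(\Z/p^r)[T]/(T^{nr+1}),
\]
and $p^{r-1}f^n=p^{r-1}T^{nr}$ is nonzero on this module.

For (2), let $p=2$ and let $V$ have $n+1$ cells. The class $\alpha_1\in\Ext^{1,2}(BP_*)$ has order two, and every $a_k$ is even. Hence $f=\alpha_1T$ is a ghost.

To detect $f^n$, let $C_2$ act on each $K(L)$ through $\Theta_{-1}$. This makes $K$ an exact tensor functor to $\Z_{(2)}[C_2]$-modules. It sends $\Sigma^2BP_*$ to the sign module $\sigma$, and it sends $V$ to a trivial module because all $k_i$ are even. The class $\alpha_1$ is represented by the extension $BP_*(\Sigma^{-2}\C P^2)$. Its image is nonsplit, because $\psi^{-1}(x)=-x+x^2$ in $\widetilde K^0(\C P^2)$. So $\alpha_1$ maps to the nonzero class $c\in H^1(C_2;\sigma)$, whose reduction is the polynomial generator of $H^*(C_2;\F_2)$. Thus $f^n$ maps to
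\[
 c^n\otimes T^n\in H^n(C_2;\sigma^{\otimes n})\otimes\End(K(V)).
\]
This class is nonzero, since $K(V)/2\cong\F_2[T]/(T^{n+1})$.
\end{proof}

\begin{remark}
The number of cells in (2) is minimal by the ghost lemma. For $r=1$, the comodule in (1) has minimal rank among comodules that are free over $BP_*/p$. Indeed, a ghost endomorphism of a finite object is nilpotent, and a nilpotent matrix over a domain with nonzero $n$th power has size at least $n+1$.
\end{remark}

\section{Motivic realizations}\label{sec:motivic}

\subsection{Scalar ghosts}

\begin{proof}[Proof of Theorem~\ref{thm:motivic}\textup{(1)}]
Keep $\bX$, $V$, and $Y$ as in Section~\ref{sec:scalar}. The comodule $Y$ is unchanged by $p$-completion, so it corresponds under (M1) to a $C\tau$-module $\bY$. We have $p^r\cdot\pi_{*,*}\bY=0$ by Theorem~\ref{thm:scalar}(1). The filtration~\eqref{eq:Y-filtration} builds $\bY$ from $2(n+1)$ shifts of $C\tau/p^r$. By (M2), it has $8(n+1)$ cells over $\one$.

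The module $C\tau\wedge\bX$ is an iterated extension of the modules $\Sigma^{2k_i,k_i}C\tau$, so it lies in the heart. Its $\MGL$-homology is the $p$-completion of $\MGL_{2*,*}\bX$. By induction on the cells, Betti realization identifies $\MGL_{2*,*}\bX$ with $MU_{2*}(\Real\bX)$ as a comodule. Hence $C\tau\wedge\bX$ corresponds to the $p$-completion of $V$. By adjunction and (M1),
\[
 [\bX,\bY]\cong[C\tau\wedge\bX,\bY]_{C\tau}\cong\Hom_{BP_*BP}(V,Y).
\]
The map $j$ gives the required element of order $p^{r(n+1)}$.
\end{proof}

\subsection{Ghosts with target a sphere}

By Morel's theorem~\cite{Morel}, $\pi_{-1,-1}\one\cong K_1^{MW}(\C)$. Since every complex number is a square, this group is $\C^\times$. In particular, it is divisible and contains an element $\zeta$ of order $p^r$. We compare this divisibility with the following standard finiteness statement.

\begin{lemma}\label{lem:finite}
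The group $\pi_{a,b}\widehat\one$ is zero for $a<0$ and finite for $a>0$. The group $\pi_{0,b}\widehat\one$ is zero for $b>0$ and is $\Z_p\{\tau^{-b}\}$ for $b\leq0$.
\end{lemma}
\begin{proof}
We have $\pi_{a,b}\widehat\one=0$ for $b>a$, and $\pi_{a,b}C\tau=0$ unless $0\leq b\leq a\leq2b$~\cite[Sections~2 and~3.1]{MX}. By (M1), the groups $\pi_{a,b}C\tau$ are finite, except for $\pi_{0,0}C\tau=\Z_p$. The lemma follows by descending induction on $b$ in the long exact sequence for $\tau$.
\end{proof}

\begin{proposition}\label{prop:sphere}
Let $k\geq1$, and let $\alpha\in\pi_{2k-1,k}\one$ be a $p$-power torsion element such that the order of $\Real(\alpha)$ is divisible by $p^r$. Let $q:C\alpha\to S^{2k,k}$ be the projection from its cofiber to the top cell. Then
\[
 f:C\alpha\xrightarrow{\ q\ }S^{2k,k}\xrightarrow{\ \zeta\ }S^{2k+1,k+1}
\]
is a ghost of exact additive order $p^r$.
\end{proposition}
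\begin{proof}
The kernel of $q^*:\pi_{-1,-1}\one\to[C\alpha,S^{2k+1,k+1}]$ is $\alpha\cdot\pi_{-2k,-k-1}\one$. By Lemma~\ref{lem:finite}, $\pi_{-2k,-k-1}(\one/p)=0$, so $\pi_{-2k,-k-1}\one$ is $p$-divisible. It is therefore annihilated by the $p$-power torsion element $\alpha$. So $q^*$ is injective, and $f$ has order $p^r$.

The image of $q$ on homotopy groups is the annihilator of $\alpha$. Let $x\in\pi_{a,b}\one$ satisfy $\alpha x=0$, and let $\widehat x$ be its image in $\pi_{a,b}\widehat\one$. We claim that, for some $e\geq0$, the element $p^e\widehat x$ is divisible by $p^{e+r}$. This is clear if $\widehat x$ is torsion. Otherwise Lemma~\ref{lem:finite} gives $\widehat x=c\tau^{-b}$ with $c\in\Z_p$. Completed Betti realization sends $\tau$ to a unit, so $c\cdot\Real(\alpha)=0$. Then $p^r$ divides $c$, and we take $e=0$.

Since $\one/p^{e+r}\simeq\widehat\one/p^{e+r}$, the claim shows that $p^ex$ vanishes in $\pi_{a,b}(\one/p^{e+r})$. Write $p^ex=p^{e+r}y$ with $y\in\pi_{a,b}\one$. Choose $\zeta'\in\pi_{-1,-1}\one$ with $p^e\zeta'=\zeta$. Then
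\[
 \zeta x=\zeta'\cdot p^ex=p^{e+r}\zeta'\cdot y=p^r\zeta\cdot y=0.
\]
Thus $f$ is a ghost.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:motivic}\textup{(2)}]
The image of $J$ contains an element of order $p^r$ in some classical stem $\pi_{2k-1}S$. It is the Bockstein of a class in $\pi_{2k}(S/p^r)$. Lift this class to $\pi_{2k,k}(\one/p^r)$ by Lemma~\ref{lem:lift}, and let $\alpha$ be the Bockstein of the lift. Proposition~\ref{prop:sphere} applies to $\alpha$.
\end{proof}

\begin{example}
For $p=2$ and $r=1$, we may take $\alpha=\eta$, which has order two over $\C$, and $\zeta=[-1]$. Since $\Sigma^\infty\mathbb P^2\simeq\Sigma^{2,1}C\eta$, this gives the ghost~\eqref{eq:P2}.
\end{example}

\section{Ghosts from invariant ideals}\label{sec:ideals}

We prove Theorem~\ref{thm:ideals} by constructing a comodule on which multiplication by $I_h$ factors through a high power of $\Theta_{1+p}-1$. In this section, tensor products are over $BP_*$ and are derived when applied to objects of $\Dfin(BP_*BP)$.

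\subsection{Projective-space coefficients}

Following~\cite[Section~4.5]{MX}, put
\[
 P_m=\widetilde{BP}^{-*}(\C P^m)=BP_*\{x,x^2,\ldots,x^m\},\qquad s=\Theta_{1+p}-1:P_m\longrightarrow P_m.
\]
For an integer $u\equiv1\pmod p$, we have $\Theta_u(x)\equiv[u^{-1}]_F(x)\pmod p$ by~\cite[Lemma~4.9]{MX}. Let $\mathcal T$ be the thick subcategory generated by the shifts of $BP_*/p$. It is a tensor ideal of $\Dfin(BP_*BP)$.

\begin{lemma}\label{lem:uniform}
For each $Z\in\mathcal T$, there is an integer $e(Z)\geq1$ such that $\id_Z\otimes s^{e(Z)}$ is a ghost on $Z\otimes P_m$ for every $m$.
\end{lemma}
\begin{proof}
If $Z$ is a shift of $BP_*/p$, then $\Theta_{1+p}$ is the identity on $Z$. So $\id_Z\otimes s$ equals $\Theta_{1+p}-1$, which acts on each Ext group by a multiple of $p$. Hence we may take $e(Z)=1$. The property passes to retracts, and the exponents add in a cofiber sequence.
\end{proof}

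\begin{lemma}\label{lem:coefficient}
For all $k,\ell\geq1$, there is an $m$ such that some matrix entry of $s^\ell:P_m\to P_m$ lies outside $I_k$.
\end{lemma}
\begin{proof}
We may enlarge $\ell$ to a power of $p$. Modulo $p$, we then have $s^\ell=\Theta_u-1$ with $u=(1+p)^\ell$. Over the fraction field of $BP_*/I_k$, the formal group $F$ has finite height, so $\Z_p\to\End(F)$ is injective. Thus the power series $[u^{-1}]_F(x)-x$ is nonzero modulo $I_k$. Choose $m$ large enough to include one of its nonzero terms.
\end{proof}

We will also use that, for a finitely generated graded $BP_*$-module $H$,
\begin{equation}\label{eq:separated}
 \bigcap_iI_k^iH=0.
\end{equation}
This holds because $H$ is bounded below and degreewise finitely generated over $\Z_{(p)}$, and the generators $v_i$ have positive degree.

\subsection{The truncated Rees construction}

Put $J=I_h$. Fix $N,e,m\geq1$, and write $t=s^e$ and $F^i=J^i/J^N$ for $0\leq i\leq N$. Each $F^i$ has a finite filtration by shifts of $BP_*/J$, and so lies in $\mathcal T$. Set
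\[
 G_0=\bigoplus_{i=0}^{N-1}F^i,\qquad G_1=\bigoplus_{i=1}^{N-1}F^i.
\]

\begin{definition}\label{def:rees}
Let $Y$ be the quotient of $G_0\otimes P_m$ by the relations
\begin{equation}\label{eq:rees}
 [a\otimes y]_{i-1}=[a\otimes ty]_i\qquad(a\in F^i,\ y\in P_m,\ 1\leq i\leq N-1),
\end{equation}
where the subscript records the summand of $G_0$.
\end{definition}

The relations define a comodule map $G_1\otimes P_m\to G_0\otimes P_m$. It is injective, as one sees from the lowest nonzero summand of an element. We obtain an exact sequence
\begin{equation}\label{eq:rees-sequence}
 0\longrightarrow G_1\otimes P_m\longrightarrow G_0\otimes P_m\longrightarrow Y\longrightarrow0.
\end{equation}
In particular, $Y\in\Dfin(BP_*BP)$. The map $s$ on $P_m$ induces an endomorphism of this sequence, and we write $s_Y$ for its action on $Y$.

\begin{lemma}\label{lem:rees}
The comodule $Y$ has the following properties.
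\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2em]
\item The multiplication map $J\otimes Y\to Y$ factors through $s_Y^e:Y\to Y$.
\item The endomorphism $\id\otimes t^{N-1}$ of $F^0\otimes P_m$ factors through $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
It suffices to prove (1) for the ordinary tensor product. Define
\[
 \gamma(c\otimes[a\otimes y]_i)=[ca\otimes y]_{i+1}\qquad(c\in J),
\]
where the right side is zero for $i=N-1$. This comodule map respects~\eqref{eq:rees}. The same relations give
\[
 s_Y^e\gamma(c\otimes[a\otimes y]_i)=[ca\otimes ty]_{i+1}=c\cdot[a\otimes y]_i.
\]
For (2), compose $a\otimes y\mapsto[a\otimes y]_0$ with the map $Y\to F^0\otimes P_m$ given by $[a\otimes y]_i\mapsto a\otimes t^{N-1-i}y$. This map also respects~\eqref{eq:rees}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ideals}]
We choose $N$, $e$, and $m$ in that order.

The underlying complexes of $A$ and $B$ are perfect. Represent their derived Hom by a bounded complex $C$ of finitely generated free graded $BP_*$-modules. By hypothesis, $\varphi$ is a cycle with nonzero image in $C^0/dC^{-1}$. By~\eqref{eq:separated}, we can choose $N$ so that its class
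\[
 \overline\varphi\in H=H^0(C/J^NC)
\]
is nonzero. Since $\varphi\otimes BP_*/J=0$, we have $N\geq2$.

Put $e_0=e(B\otimes G_0)+e(B\otimes G_1)$ and $e=ne_0$. By Lemma~\ref{lem:uniform} and~\eqref{eq:rees-sequence}, the map $\id_B\otimes s_Y^{e_0}$ is a ghost for every $m$. The composite of $\varphi$ with $B\to B\otimes BP_*/J$ is zero, so $\varphi$ factors through $B\otimes J\to B$. By Lemma~\ref{lem:rees}(1), $\varphi\otimes Y$ factors through $(\id_B\otimes s_Y^{e_0})^n$. It is therefore a composite of $n$ ghosts.

Now choose $k\geq h$ so that the differentials of $C$ are defined over $R=\Z_{(p)}[v_1,\ldots,v_{k-1}]$. Then $H$ is extended from a finitely generated $R$-module. Each quotient $I_k^iH/I_k^{i+1}H$ is consequently free over the domain $BP_*/I_k$. By~\eqref{eq:separated}, every homogeneous element outside $I_k$ acts injectively on $H$. By Lemma~\ref{lem:coefficient}, we can choose $m$ so that $t^{N-1}=s^{e(N-1)}$ has a matrix entry $c\notin I_k$. Thus $c\overline\varphi\ne0$.

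Suppose that $\varphi\otimes Y=0$. Lemma~\ref{lem:rees}(2) then gives $\varphi\otimes\id_{F^0}\otimes t^{N-1}=0$. Pass to the derived category of $BP_*$-modules, precompose with $BP_*\to F^0$, and take the matrix entry containing $c$. We obtain $c\overline\varphi=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:thick}]
Such a thick subcategory is a tensor ideal, because the shifts of the unit generate $\Dfin(BP_*BP)$. Let $Z$ be a nonzero object in it. Choose $h\geq2$ so that the underlying perfect complex of $Z$ is defined over $\Z_{(p)}[v_1,\ldots,v_{h-2}]$, and consider
\[
 \varphi:I_h\otimes Z\longrightarrow Z.
\]
Multiplication by $v_{h-1}$ on the underlying complex factors through $\varphi$ and is injective on its nonzero homology. So $\varphi$ is nonzero in the derived category of $BP_*$-modules.

Put $Q=BP_*/I_h$. The unit map $Q\to Q\otimes Q$ is split by multiplication, so its fiber $I_h\otimes Q\to Q$ is zero. Hence $\varphi\otimes Q=0$. Theorem~\ref{thm:ideals} applies, and all the objects in the resulting composite lie in the tensor ideal generated by $Z$.
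\end{proof}

\end{document}
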